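\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defeq}{\coloneqq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\blank}{\mathsf{blank}}

\title{Kempe Classes of List Colorings of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Thomassen proved that an $n$-vertex planar graph has exponentially many colorings from any lists of size $5$. We show that the same is true within every Kempe class: from \emph{any} such coloring, Kempe changes that respect the lists reach at least $5^{(n+6)/4}$ colorings. More generally, for lists of size $k$ on a graph with $n$ vertices and $m$ edges, every Kempe class has at least $k^{n-m/(k-1)}$ members, and this is sharp. The reason is that the sum in the coefficient formula of the Combinatorial Nullstellensatz has no poles even when it is restricted to one Kempe class. We also prove that all colorings produced by a given weak degeneracy sequence are Kempe equivalent. Whether the $5$-list-colorings of a planar graph always form a single class is not settled here.
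\end{abstract}

\section{Introduction}

Graphs are assumed to be simple and finite. We write $\N \defeq \set{0,1,2,\ldots}$ and $[r] \defeq \set{1,\ldots,r}$. A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a finite nonempty set $L(v)$ of colors. An \emph{$L$-coloring} is a proper coloring $\phi$ with $\phi(v) \in L(v)$ for all $v$. The oldest way to turn one coloring into another is to exchange two colors on a connected part of the graph. In the presence of lists, this takes the following form.

\begin{definition}[Kempe classes \cite{CM}]
Let $\phi$ be an $L$-coloring of $G$ and let $\alpha \neq \beta$ be colors. An \emph{$(\alpha,\beta)$-chain} is a component of the subgraph induced by the vertices colored $\alpha$ or $\beta$. A chain is \emph{valid} if the list of each of its vertices contains both $\alpha$ and $\beta$. A \emph{Kempe change} exchanges $\alpha$ and $\beta$ on one valid chain, and so yields another $L$-coloring. Two $L$-colorings are \emph{Kempe equivalent} if a sequence of Kempe changes takes one to the other. The equivalence classes are the \emph{Kempe classes} of $(G,L)$.
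\end{definition}

Meyniel \cite{Mey} proved that the ordinary $5$-colorings of a planar graph form one Kempe class. Las Vergnas and Meyniel \cite{LVM} proved the same for $k$-colorings of $(k-1)$-degenerate graphs. Cranston and Mahmoud \cite{CM} extended the latter result to lists and established a list analog of Brooks' theorem for Kempe equivalence; see \cite{Wang} for a recent development. Degeneracy thus shows that a planar graph has a single Kempe class when the lists have size $6$. Feghali has conjectured that size $5$ suffices. This would be a common strengthening of Meyniel's theorem and of Thomassen's theorem that planar graphs are $5$-list-colorable \cite{Thom}.

Thomassen also showed that an $n$-vertex planar graph has at least $2^{n/9}$ colorings from lists of size $5$ \cite{ThomExp}. Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c \cite{BGGSZ} raised this to $5^{n/4}$ by means of the Alon--F\"uredi theorem \cite{AF}, and Dvo\v{r}\'ak and Smith-Roberge \cite{DSR} obtained an exponential bound by a greedy argument. These results count all colorings at once and do not say how they are distributed among Kempe classes. Our main result is that no class is small.

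\begin{thm}\label{thm:main}
Let $G$ be a planar graph with $n \geq 3$ vertices, and let $L$ be a list assignment with lists of size at least $5$. Then every Kempe class of $(G,L)$ contains at least $5^{(n+6)/4}$ colorings.
\end{thm}

Planarity enters only through the number of edges. Define the \emph{slack} of $(G,L)$ to be
\[
    D(G,L) \,\defeq\, \sum_{v \in V(G)} \big(|L(v)| - 1\big) \,-\, |E(G)|.
\]
It is also enough to use Kempe changes of a special kind. A \emph{tree change} is a Kempe change whose chain is a tree, possibly a single vertex. A set of $L$-colorings is \emph{closed} if it is nonempty and no tree change leads out of it. In particular, Kempe classes are closed.

\begin{thm}\label{thm:general}
Let $L$ be a list assignment for a graph $G$, and let $\K$ be a closed set of $L$-colorings. Then there are integers $0 \leq d_v \leq |L(v)| - 1$, for $v \in V(G)$, such that
\[
    \sum_{v} d_v \,\geq\, D(G,L) \qquad\text{and}\qquad |\K| \,\geq\, \prod_{v} (d_v + 1).
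\]
Consequently, if $G$ has $n$ vertices and $m$ edges and all lists have size at least $k \geq 2$, then
\begin{equation}\label{eq:uniform}
    |\K| \,\geq\, k^{\,n - m/(k-1)}.
\end{equation}
\end{thm}

The bound \eqref{eq:uniform} is sharp. Let $H$ be a graph with an orientation in which every outdegree is $k-1$. Use the vertices of $H$ as colors, and let $L(v)$ consist of $v$ and its out-neighbors. The coloring $v \mapsto v$ has no valid chain, because each edge is oriented in only one direction. Now add $j$ isolated vertices with lists of size $k$. The resulting graph has $n - m/(k-1) = j$ and a Kempe class of size exactly $k^j$. So average degree $2k-2$ is precisely where the exponential growth of Kempe classes can stop.

The standard edge bounds turn \eqref{eq:uniform} into the following statements.

\begin{cor}\label{cor:list}
Let $G$ have $n \geq 4$ vertices. Every Kempe class has at least
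\begin{itemize}
    \item $5^{(n+6-3g)/4}$ members, if $G$ has Euler genus $g$ and the lists have size at least $5$;
    \item $3^{(n+10)/6}$ members, if $G$ is planar of girth at least $5$ and the lists have size at least $3$;
    \item $6^{(n+8)/5}$ members, if $G$ is $1$-planar and the lists have size at least $6$.
\end{itemize}
If a graph has $m$ edges and maximum degree $\Delta \geq 1$, then every Kempe class of its edge colorings from lists of size at least $\Delta+1$ has at least $(\Delta+1)^{m/\Delta}$ members.
\end{cor}

These statements concern the classes that exist; they do not assert that a coloring exists. For planar graphs with lists of size $5$, one particular class is supplied by a greedy algorithm. To describe it, we recall the notion of weak degeneracy due to Bernshteyn and Lee \cite{BL}.

\begin{definition}[Legal sequences]
Let $f \colon V(G) \to \N$. List the vertices of $G$ as $u_1, \ldots, u_n$, and for each $i$ let $w_i$ be either a later neighbor of $u_i$ or the symbol $\blank$. Starting from $f_1 \defeq f$, define $f_i$ on $\set{u_i,\ldots,u_n}$ as follows. Step $i$ \emph{saves} $w_i$ if $w_i \neq \blank$ and $f_i(u_i) > f_i(w_i)$. The function $f_{i+1}$ is obtained from $f_i$ by subtracting $1$ at every later neighbor of $u_i$ that is not saved at step $i$. The sequence $(u_i,w_i)_{i \in [n]}$ is \emph{legal} for $(G,f)$ if all the functions $f_i$ are nonnegative. If a legal sequence exists, $G$ is \emph{weakly $f$-degenerate}.
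\end{definition}

Given a legal sequence and lists with $|L(v)| > f(v)$, Algorithm~\ref{alg:run} produces an $L$-coloring, whatever choices it makes. Indeed, $|A(v)| = f_i(v)+1 \geq 1$ for every uncolored $v$ at the start of step $i$, so a color can always be chosen. After step $i$, the color $\phi(u_i)$ is absent from $A(v)$ for each later neighbor $v$ of $u_i$.

\begin{algorithm}[h]
\caption{Coloring along a legal sequence}\label{alg:run}
\begin{algorithmic}[1]
\State For each vertex $v$, choose a set $A(v) \subseteq L(v)$ of size $f(v)+1$. \label{line:start}
\For{$i \gets 1$ to $n$}
    \State Choose $\phi(u_i) \in A(u_i)$, with $\phi(u_i) \notin A(w_i)$ if step $i$ saves $w_i$.
    \For{each later neighbor $v$ of $u_i$ that is not saved at step $i$}
        \State Remove $\phi(u_i)$ from $A(v)$ if it is there, and otherwise remove any one color.
    \EndFor
\EndFor
\end{algorithmic}
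\end{algorithm}

\begin{thm}\label{thm:greedy}
Fix a legal sequence for $(G,f)$ and a list assignment $L$ with $|L(v)| > f(v)$ for all $v$. Then all possible outputs of Algorithm~\ref{alg:run} lie in one Kempe class of $(G,L)$.
\end{thm}

Bernshteyn, Lee, and Smith-Roberge \cite{BLS} proved that every planar graph has a legal sequence for the constant function $4$. By Theorem~\ref{thm:greedy}, all the $5$-list-colorings that such a sequence can produce are Kempe equivalent. In particular, this applies to the exponentially many colorings constructed in \cite{DSR}.

These results fall short of Feghali's conjecture, since they do not exclude a second large class. It is worth recording why the obvious approach to the conjecture fails. Thomassen's induction concerns a plane graph with a precolored outer edge, lists of size $3$ on the rest of the outer cycle, and lists of size $5$ inside. In that setting there can be two classes. Take the wheel with outer cycle $p z_1 z_2 z_3 q$ and hub $h$, and let
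\begin{gather*}
    L(p) = \set{a}, \qquad L(q) = \set{b}, \qquad L(h) = \set{a,b,1,2,3},\\
    L(z_1) = \set{a,2,3}, \qquad L(z_2) = \set{2,3,4}, \qquad L(z_3) = \set{b,1,4}.
\end{gather*}
The possible colorings of $(h,z_1,z_2,z_3)$ are $(1,2,3,4)$, $(1,3,2,4)$, $(2,3,4,1)$, and $(3,2,4,1)$. Passing from either of the first two to either of the last two involves at least three colors, so no Kempe change does it. This is essentially the example of an even cycle with a chord from \cite{CM}.

The proof of Theorem~\ref{thm:general} is algebraic. The coefficient formula of Schauz \cite{Schauz}, Laso\'n \cite{Lason}, and Karasev and Petrov \cite{KP} expresses the coefficients studied by Alon and Tarsi \cite{AT} as weighted sums over all $L$-colorings. We use the same weights, but treat the colors as indeterminates. Each summand then has poles where two colors coincide. The new observation is that these poles already cancel among colorings that differ by tree changes, so that the sum over a single class is a polynomial. The passage from there to a counting bound is a standard argument of Alon--F\"uredi type. The proof of Theorem~\ref{thm:greedy} is combinatorial, and its coupling of two colorings is close in spirit to the ``versatile'' colorings of \cite{CM}.

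\section{The algebraic statement}

Fix a graph $G$, a linear order on $V(G)$, and a list assignment $L$. Introduce an indeterminate $t_\gamma$ for each color $\gamma$ that appears in some list. Let $\Q[t]$ be the polynomial ring in these indeterminates, and let $\F$ be its field of fractions. The \emph{weight} of an $L$-coloring $\phi$ is
\begin{equation}\label{eq:weight}
    \omega(\phi) \,\defeq\,
    \frac{\displaystyle\prod_{uv \in E(G),\ u<v} \big(t_{\phi(u)} - t_{\phi(v)}\big)}
         {\displaystyle\prod_{v \in V(G)} \ \prod_{\gamma \in L(v) \setminus \set{\phi(v)}} \big(t_{\phi(v)} - t_\gamma\big)}.
\end{equation}
Since $\phi$ is proper, $\omega(\phi) \neq 0$. Counting factors shows that $\omega(\phi)$ is homogeneous of degree $-D(G,L)$. Let $t_\phi$ denote the point $(t_{\phi(v)})_{v \in V(G)}$ of $\F^{V(G)}$. For a set $\K$ of $L$-colorings and a polynomial $g$ in the variables $(x_v)_{v \in V(G)}$, put
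\[
    I_\K(g) \,\defeq\, \sum_{\phi \in \K} \omega(\phi)\, g(t_\phi).
\]
Theorems~\ref{thm:main} and \ref{thm:general} are consequences of the next result.

\begin{thm}\label{thm:poles}
If $\K$ is a closed set of $L$-colorings and $g$ is a monomial, then $I_\K(g) \in \Q[t]$. In particular, $I_\K(g) = 0$ whenever $\deg g < D(G,L)$.
\end{thm}

The second assertion follows from the first: $I_\K(g)$ is either zero or homogeneous of degree $\deg g - D(G,L)$, and a nonzero polynomial cannot have negative degree.

To count colorings, we use the following form of a well-known fact about polynomials on grids; compare \cite{AF}.

\begin{lemma}\label{lemma:support}
Let $A_1, \ldots, A_n$ be finite subsets of a field, and let $D$ be an integer. Let $\mu$ be a function from $A_1 \times \cdots \times A_n$ to that field which is not identically zero. Suppose that $\sum_a \mu(a) g(a) = 0$ for every monomial $g$ of degree less than $D$. Then there are integers $0 \leq d_i \leq |A_i| - 1$ with $\sum_i d_i \geq D$ such that $\mu$ is nonzero at no fewer than $\prod_i (d_i+1)$ points.
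\end{lemma}
\begin{proof}
We use induction on $n$. If $n = 0$, the domain is a single point. Taking $g = 1$ shows that $D \leq 0$, and the conclusion holds.

Let $n \geq 1$. Let $B$ be the set of last coordinates of the points where $\mu$ is nonzero, and put $d_n \defeq |B| - 1$. Choose $b \in B$ so that the function $\mu_b \defeq \mu(\,\cdot\,, b)$ has the smallest support. The polynomial
\[
    \ell(x_n) \,\defeq\, \prod_{b' \in B \setminus \set{b}} (x_n - b')
\]
has degree $d_n$. For every monomial $g$ in $x_1, \ldots, x_{n-1}$ of degree less than $D - d_n$, the hypothesis and linearity give
\[
    0 \,=\, \sum_a \mu(a)\,\ell(a_n)\,g(a_1,\ldots,a_{n-1}) \,=\, \ell(b) \sum_{a'} \mu_b(a')\, g(a').
\]
As $\ell(b) \neq 0$, the inductive hypothesis applies to $\mu_b$ and $D - d_n$. It yields $d_1, \ldots, d_{n-1}$ with sum at least $D - d_n$ such that the support of $\mu_b$ has size at least $\prod_{i<n}(d_i+1)$. By the choice of $b$, the support of $\mu$ is at least $d_n+1$ times as large.
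\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} from Theorem~\ref{thm:poles}]
Let $A_v \defeq \set{t_\gamma : \gamma \in L(v)} \subseteq \F$. Define $\mu$ on $\prod_v A_v$ by setting $\mu(t_\phi) \defeq \omega(\phi)$ for $\phi \in \K$, and $\mu \defeq 0$ elsewhere. Distinct colorings give distinct points and all weights are nonzero, so the support of $\mu$ has size $|\K| \geq 1$. By Theorem~\ref{thm:poles}, Lemma~\ref{lemma:support} applies with $D = D(G,L)$. This proves the first assertion.

For \eqref{eq:uniform}, pick $\phi \in \K$ and choose $k$-element sets $L'(v) \subseteq L(v)$ containing $\phi(v)$. A chain that is valid for $L'$ is valid for $L$. Hence the $L'$-colorings in $\K$ form a closed set with respect to $L'$, and we may apply the first assertion to this set. Concavity of the logarithm gives $d+1 \geq k^{d/(k-1)}$ for $0 \leq d \leq k-1$. Therefore
\[
    |\K| \,\geq\, k^{D(G,L')/(k-1)} \,=\, k^{\,n - m/(k-1)}. \qedhere
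\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:list}]
For Theorem~\ref{thm:main}, use \eqref{eq:uniform} with $k = 5$ and $m \leq 3n-6$. For the three items of the corollary, use the bounds $m \leq 3n - 6 + 3g$, $m \leq 5(n-2)/3$, and $m \leq 4n-8$, respectively. Finally, the line graph of a graph with $m$ edges and maximum degree $\Delta$ has $m$ vertices and at most $(\Delta-1)m$ edges, and we apply \eqref{eq:uniform} to it with $k = \Delta+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:poles}}

\subsection{Reduction to one pair of colors}

Every denominator in \eqref{eq:weight} is a product of differences $t_\alpha - t_\beta$, and these are prime elements of $\Q[t]$. So it suffices to fix two distinct colors $\alpha$ and $\beta$, put
\[
    z \,\defeq\, t_\alpha - t_\beta,
\]
and show that $I_\K(g)$ lies in the ring $R \subseteq \F$ of fractions that can be written with a denominator not divisible by $z$.

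Exchanging $\alpha$ and $\beta$ on a chain does not alter the set of vertices colored $\alpha$ or $\beta$. Hence it alters neither the $(\alpha,\beta)$-chains nor which of them are valid. Say that two $L$-colorings lie in the same \emph{cell} if one is obtained from the other by exchanging $\alpha$ and $\beta$ on some of the valid $(\alpha,\beta)$-chains that are trees. The cells partition the $L$-colorings, and the closed set $\K$ is a union of cells. We show that each cell contributes an element of $R$ to $I_\K(g)$.

Fix a cell and a coloring $\phi$ in it. Let $U$ be the set of vertices colored $\alpha$ or $\beta$, and let $T_1, \ldots, T_r$ be the valid $(\alpha,\beta)$-chains that are trees; possibly $r = 0$. For $S \subseteq [r]$, let $\phi_S$ be obtained from $\phi$ by exchanging the two colors on each $T_i$ with $i \in S$. The cell consists of the $2^r$ distinct colorings $\phi_S$.

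\subsection{The order of the pole}

Call a factor in \eqref{eq:weight} \emph{singular} if it equals $\pm z$. The numerator of $\omega(\phi_S)$ has one singular factor for each edge of $G[U]$. The denominator has one for each vertex of
\[
    W \,\defeq\, \big\{v \in U \,:\, \set{\alpha,\beta} \subseteq L(v)\big\}.
\]
Put $s \defeq |E(G[U])| - |W|$.

\begin{claim}\label{claim:order}
$s \geq -r$.
\end{claim}
\begin{proof}
We have $s = \sum_C \big(|E(C)| - |V(C) \cap W|\big)$, where $C$ ranges over the $(\alpha,\beta)$-chains. A valid chain that is a tree contributes $-1$. A chain that contains a cycle has $|E(C)| \geq |V(C)|$, so its contribution is nonnegative. A chain that is not valid has a vertex outside $W$, so $|V(C) \cap W| \leq |V(C)| - 1 \leq |E(C)|$, and its contribution is also nonnegative.
\end{proof}

\begin{claim}\label{claim:sign}
There is $\varepsilon \in \set{1,-1}$ such that, for every $S \subseteq [r]$, the singular factors of $\omega(\phi_S)$ together contribute $\varepsilon(-1)^{|S|} z^s$.
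\end{claim}
\begin{proof}
Exchanging the colors on $T_i$ negates the singular factors that belong to the edges and the vertices of $T_i$, and leaves all other singular factors as they are. The number of factors negated is $|E(T_i)| + |V(T_i)| = 2|V(T_i)| - 1$, which is odd.
\end{proof}

\subsection{Cancellation within a cell}

We now describe the remaining factors for all $S$ at once. Take new indeterminates $y_i$ and $y_i'$ for $i \in [r]$, and put
\[
    X_v \,\defeq\, \begin{cases}
        y_i & \text{if } v \in V(T_i) \text{ and } \phi(v) = \alpha,\\
        y_i' & \text{if } v \in V(T_i) \text{ and } \phi(v) = \beta,\\
        t_{\phi(v)} & \text{if $v$ lies in none of } T_1, \ldots, T_r.
    \end{cases}
\]
Let $M(v) \defeq L(v) \setminus \set{\alpha,\beta}$ for $v \in U$, and let $M(v) \defeq L(v) \setminus \set{\phi(v)}$ for $v \notin U$. Define
\[
    h \,\defeq\, g\big((X_v)_{v \in V(G)}\big) \cdot
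    \frac{\displaystyle\prod_{uv \in E(G) \setminus E(G[U]),\ u<v} (X_u - X_v)}
         {\displaystyle\prod_{v \in V(G)} \ \prod_{\gamma \in M(v)} (X_v - t_\gamma)}.
\]
Let $\sigma_S$ be the substitution that interchanges $y_i$ and $y_i'$ for every $i \in S$. Let $\pi$ be the substitution that sends every $y_i$ to $t_\alpha$ and every $y_i'$ to $t_\beta$. Then $\pi\sigma_S(X_v) = t_{\phi_S(v)}$ for all $v$, so the displayed products become exactly the nonsingular factors of $\omega(\phi_S)$. By Claim~\ref{claim:sign},
\begin{equation}\label{eq:cell}
    \sum_{S \subseteq [r]} \omega(\phi_S)\, g(t_{\phi_S}) \,=\, \varepsilon z^s \cdot \pi\Bigg(\sum_{S \subseteq [r]} (-1)^{|S|} \sigma_S(h)\Bigg).
\end{equation}

\begin{claim}\label{claim:cancel}
The last factor on the right-hand side of \eqref{eq:cell} lies in $z^r R$.
\end{claim}
\begin{proof}
Each factor in the denominator of $h$ is of one of two kinds:
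\begin{itemize}
    \item $y_i - t_\gamma$ or $y_i' - t_\gamma$, with $\gamma \notin \set{\alpha,\beta}$;
    \item $t_\gamma - t_\delta$, with $\gamma \neq \delta$ and $\set{\gamma,\delta} \neq \set{\alpha,\beta}$.
\end{itemize}
For each factor of the first kind, multiply the numerator and the denominator of $h$ by the factor obtained from it by interchanging $y_i$ and $y_i'$. This expresses $h$ as a quotient $P/Q$ of polynomials, where $Q$ is fixed by every $\sigma_S$. Moreover, $\pi(Q)$ is a product of nonzero differences other than $\pm z$, so $1/\pi(Q) \in R$.

The polynomial
\[
    P^* \,\defeq\, \sum_{S \subseteq [r]} (-1)^{|S|} \sigma_S(P)
\]
changes sign when $y_i$ and $y_i'$ are interchanged, for any $i \in [r]$. It therefore vanishes when $y_i = y_i'$, and so is divisible by $y_i - y_i'$. These $r$ linear forms are pairwise nonassociate primes, so their product divides $P^*$. Hence $z^r$ divides $\pi(P^*)$. The factor in question equals $\pi(P^*)/\pi(Q)$, and the claim follows.
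\end{proof}

By \eqref{eq:cell} and Claim~\ref{claim:cancel}, the contribution of the cell lies in $z^{s+r}R$. By Claim~\ref{claim:order}, it lies in $R$. Summing over the cells contained in $\K$ gives $I_\K(g) \in R$. Since $\alpha$ and $\beta$ were arbitrary, $I_\K(g) \in \Q[t]$, and Theorem~\ref{thm:poles} is proved. \qed

\section{Proof of Theorem~\ref{thm:greedy}}

\subsection{Coupling two runs}

Fix distinct colors $\alpha$ and $\beta$, and write $\Gamma \defeq \set{\alpha,\beta}$. Two colors are \emph{similar} if they are equal or both lie in $\Gamma$. Two sets of colors $A$ and $A'$ are \emph{similar} if $|A| = |A'|$ and $A \setminus \Gamma = A' \setminus \Gamma$; in that case also $|A \cap \Gamma| = |A' \cap \Gamma|$. A \emph{start} is a choice of the sets $A(v)$ in line~\ref{line:start} of Algorithm~\ref{alg:run}.

\begin{claim}\label{claim:couple}
Let $A$ and $A'$ be starts such that $A(v)$ and $A'(v)$ are similar for all $v$. Then there are runs from $A$ and from $A'$ whose outputs are Kempe equivalent. Furthermore, the colors of $u_1$ in the two runs may be prescribed, provided that they are similar and are permitted by the algorithm.
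\end{claim}
\begin{proof}
We carry out the two runs together, keeping $A(v)$ and $A'(v)$ similar for every uncolored vertex $v$.

First we find similar permitted colors $c$ and $c'$ for $u_i$, unless they have been prescribed. If step $i$ saves no vertex, they exist because $A(u_i)$ and $A'(u_i)$ are similar and nonempty. Suppose step $i$ saves $w_i$, so that $|A(u_i)| > |A(w_i)|$. If $A(u_i) \setminus A(w_i)$ contains a color outside $\Gamma$, use it in both runs. Otherwise $|A(u_i) \cap \Gamma| > |A(w_i) \cap \Gamma|$, and the same inequality holds for $A'$. Then each run has a permitted color in $\Gamma$.

Next let $v$ be a later neighbor of $u_i$ that is not saved. We update its two sets as follows.
\begin{itemize}
    \item If $c = c' \notin \Gamma$ and $c \in A(v)$, remove $c$ from both sets.
    \item If $c, c' \in \Gamma$ and $A(v)$ meets $\Gamma$, remove one element of $\Gamma$ from each set. From $A(v)$ remove $c$ if it is present, and from $A'(v)$ remove $c'$ if it is present.
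    \item In the remaining cases, $c \notin A(v)$ and $c' \notin A'(v)$. Remove any pair of similar colors, one from each set.
\end{itemize}
Each of these updates is allowed by the algorithm and keeps the two sets similar.

The outputs $\phi$ and $\phi'$ give similar colors to every vertex, so they have the same $(\alpha,\beta)$-chains and agree outside them. A connected graph has at most two proper colorings with $\alpha$ and $\beta$. Hence on each chain $\phi$ and $\phi'$ either agree or differ by exchanging $\alpha$ and $\beta$. In the latter case every vertex of the chain has both colors in its list, so the chain is valid. Thus $\phi$ and $\phi'$ are Kempe equivalent.
\end{proof}

\subsection{The induction}

We prove Theorem~\ref{thm:greedy} by induction on $n$, for all list assignments simultaneously. The case $n = 0$ is trivial, so let $n \geq 1$.

\begin{claim}\label{claim:first}
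Any two outputs that give $u_1$ the same color are Kempe equivalent.
\end{claim}
\begin{proof}
Let $c$ be that color. Let $L^c$ be the list assignment for $G - u_1$ obtained from $L$ by deleting $c$ from the lists of the neighbors of $u_1$. After step $1$ of either run, we have $A(v) \subseteq L^c(v)$ and $|A(v)| = f_2(v)+1$ for all $v \neq u_1$. So the restrictions of both outputs to $G - u_1$ are outputs of the algorithm for $(G - u_1, f_2)$, the lists $L^c$, and the rest of the legal sequence. By induction, they are Kempe equivalent with respect to $L^c$.

Each Kempe change used here is also a Kempe change in $G$, with $u_1$ colored $c$. This is clear if $c$ is not one of the two colors exchanged. If it is, then the chain contains no neighbor of $u_1$, since it is valid for $L^c$. It is therefore a valid chain of $G$ as well.
\end{proof}

Consider two outputs from the same start $A$ that give $u_1$ different colors $\alpha$ and $\beta$. Claim~\ref{claim:couple} with $A' = A$ provides Kempe equivalent outputs in which $u_1$ has the colors $\alpha$ and $\beta$. Together with Claim~\ref{claim:first}, this shows that all outputs from a given start lie in one Kempe class.

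Finally, any start can be turned into any other by repeatedly replacing one color $\alpha$ by another color $\beta$ in one set $A(v)$. Two starts related by such a replacement satisfy the hypothesis of Claim~\ref{claim:couple}, so they determine the same Kempe class. Hence all outputs are Kempe equivalent. \qed

\end{document}
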